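\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Edge}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the unique phase transition\\ on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A finite seed graph with two terminals generates a hierarchical lattice by repeated substitution of edges.
  Alves, Baldasso, Moreira and Teixeira proved that, for every non-degenerate seed, the probability of joining the terminals in Bernoulli percolation has a single fixed point in $(0,1)$, that this point is the percolation threshold, and that the derivative there obeys an explicit lower bound greater than one.
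  The existing proofs of the complete statement construct a randomized algorithm and apply the OSSS inequality.
  We give a short, self-contained proof that uses neither.
  It consists of computing the probability that an edge is pivotal in two ways, as a first and as a second moment.
  The argument also sharpens the bound on the derivative and covers monotone Boolean functions.
  \medskip

  \noindent
  \emph{Keywords and phrases.} Percolation, hierarchical graphs, pivotal edges, Boolean functions.

  \noindent
  MSC 2010: 60K35, 82B43.
\end{abstract}

\section{Introduction}

Hierarchical lattices are graphs on which percolation can be renormalized exactly: a change of scale replaces the density $p$ by $f(p)$, where $f$ is a polynomial determined by the seed.
For a given seed, such as the diamond studied in \cite{HK}, the fixed points of $f$ can be found by hand.
A theory for arbitrary seeds requires a reason why the non-trivial fixed point is always unique and repelling.

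Alves, Baldasso, Moreira and Teixeira \cite[Section~3]{ABMT} prove a quantitative theorem of this kind, on which they base their study of critical exponents, noise sensitivity and scaling relations.
The purpose of this note is to give a simpler proof of that theorem, with the same hypothesis and all of its conclusions.

\subsection{Notation and main results}

Let $G_1$ be a finite connected graph with terminals $a_1 \neq b_1$, and assume that
\begin{equation}
  \tag{H}\label{e:H}
  \text{$a_1$ and $b_1$ are not adjacent, and are joined by two edge-disjoint paths.}
\end{equation}
Let $f(p)$ be the probability that the terminals are joined by an open path when the edges are open independently with probability $p$.
Write $I_e(p)$ for the probability that the edge $e$ is pivotal for this event, and $\Delta = \deg(a_1) \vee \deg(b_1)$.

\paragraph{Uniqueness of phase transition.}
Theorem~\ref{t:crossing} states that $f$ has exactly one fixed point $p_\star$ in $(0,1)$, that $p_\star$ is the crossing threshold of the lattice, and that
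\[
  f'(p_\star) \geq \bigg(1 - \frac{(1-p_\star)^{\Delta}}{2}\bigg)^{-1}.
\]
The proof rests on two facts.
First, expanding the crossing indicator in an orthogonal basis shows that $\sum_e I_e(1+I_e) \geq 2$ at any fixed point in $(0,1)$.
Second, $I_e \leq 1-(1-p)^\Delta$, since $e$ cannot be pivotal when a terminal that it does not touch is isolated.
As $f' = \sum_e I_e$, the bound follows at once, and it forces the fixed point to be unique.

\paragraph{Fixed points of Boolean functions.}
The first fact holds for every monotone Boolean function.
It therefore also yields the fixed-point criterion of \cite[Section~11]{ABMT}, see Theorem~\ref{t:boolean}.

\subsection{Historical remarks}

The qualitative part of the theorem is classical in reliability theory.
Moore and Shannon \cite{MS} showed that $p(1-p)f' > f(1-f)$ for non-trivial two-terminal networks, and deduced that $f$ crosses the diagonal at most once.
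The extension to monotone Boolean functions is due to Birnbaum, Esary and Saunders \cite{BES}, see also \cite[Section~2.5]{Gri}.
Recently, Mossel \cite[Section~2]{Mossel} derived these facts from the Poincar\'e inequality and a classification of its cases of equality, and Neroli \cite[Section~2]{Neroli} used a strict inequality of this type on hierarchical lattices.
These arguments give $f'(p_\star) > 1$, but not the explicit bound above.

In \cite{ABMT} that bound is obtained by building a randomized algorithm at every scale, estimating its revealment by induction, and applying the inequality of O'Donnell, Saks, Schramm and Servedio (OSSS) \cite{OSSS}.
A remark there, due to Yuval Peres and Gan Chenyu after a question of Senya Shlosman, reduces the argument to one scale.
This is the simplest earlier proof of the complete theorem that we know.
It still needs the algorithm, its revealment, and a sharp form of the OSSS inequality.

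The ingredients of the present proof are not new.
The identities behind Lemma~\ref{l:moments} are textbook material \cite[Section~8.4]{OD}, and they are the ones used in \cite{Mossel} to prove the Poincar\'e inequality.
Treating the first Fourier level separately from the higher ones is also a standard device, familiar from the setting of \cite{FKN}.
The idea of closing all edges at one terminal comes from the algorithm in \cite{ABMT}.
Our contribution is the observation that counting the first level twice produces exactly the constant of \cite{ABMT}.
This removes the algorithm and the OSSS inequality, and it leaves no case of equality to analyze.

\subsection{Organization of the paper}

Section~\ref{s:notation} sets up the model.
The proof is in Section~\ref{s:crossing} and uses no outside result.
Section~\ref{s:boolean} treats Boolean functions.

\section{Notation}
\label{s:notation}

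Fix an orientation of the seed $G_1 = (V_1, \Edge_1)$.
It serves only to specify the substitution, and is ignored by paths and degrees.
Let $G_0$ be one edge from $a_0$ to $b_0$.
To form $G_{k+1}$, substitute for each edge $(x,y)$ of $G_k$ a new copy of $G_1$, with $a_1$ glued to $x$ and $b_1$ to $y$.
The terminals $a_{k+1}, b_{k+1}$ are inherited from $G_k$.

Let $C_k$ be the event that an open path joins $a_k$ to $b_k$ in $G_k$, let $f_k(p)$ be its probability at density $p$, and put $f = f_1$.
The copies of $G_1$ that make up $G_{k+1}$ meet only at their terminals, and they are crossed independently with probability $f(p)$.
The crossed copies thus form a percolation of density $f(p)$ on $G_k$.
Hence $f_{k+1} = f_k \circ f$, that is,
\begin{equation}
  \label{e:iterate}
  f_k \text{ is the $k$-th iterate of } f.
\end{equation}

For a finite set $\Edge$, denote by $\PP_p$ and $\EE_p$ the product Bernoulli$(p)$ law on $\{0,1\}^{\Edge}$ and its expectation.
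Given an increasing function $g: \{0,1\}^{\Edge} \to \{0,1\}$ and $e \in \Edge$, set
\[
  \partial_e g(\omega) = g(\omega^{e,1}) - g(\omega^{e,0})
  \qquad \text{and} \qquad
  I_e(p) = \EE_p[\partial_e g],
\]
where $\omega^{e,j}$ is $\omega$ with the coordinate $e$ set to $j$.
Since $g$ is increasing, $\partial_e g$ takes values in $\{0,1\}$.
It is the indicator that $e$ is \emph{pivotal}.
When we discuss the seed, $\Edge = \Edge_1$ and $g = \mathbf{1}_{C_1}$.

\section{Crossing probabilities}
\label{s:crossing}

The following is the theorem of \cite[Section~3]{ABMT}, with an additional middle term in \eqref{e:zeta}.

\begin{theorem}
  \label{t:crossing}
  Suppose that $G_1$ satisfies \eqref{e:H}.
  \begin{enumerate}[\quad a)]
  \item ``There is a single transition'':\\
    The fixed points of $f$ in $[0,1]$ are $0$, $1$ and exactly one point $p_\star \in (0,1)$.
  \item ``The point $p_\star$ is repelling'':\\
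    We have $f'(0) = f'(1) = 0$ and
    \begin{equation}
      \label{e:zeta}
      \zeta := f'(p_\star)
      \geq \frac{2}{1 + \max_e I_e(p_\star)}
      \geq \bigg(1 - \frac{(1-p_\star)^{\deg(a_1) \vee \deg(b_1)}}{2}\bigg)^{-1} > 1.
    \end{equation}
  \item ``The point $p_\star$ is the crossing threshold'':\\
    $p_\star = \sup\{p \in [0,1] : \lim_k f_k(p) = 0\}$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  For the diamond, $f(p) = 2p^2 - p^4$, $p_\star = (\sqrt5-1)/2$ and $I_e(p_\star) = p_\star^2$ for each edge.
  Here $\zeta \approx 1.528$.
  The middle term in \eqref{e:zeta} is about $1.447$, whereas the bound in terms of degrees is about $1.079$.
\end{remark}

\paragraph{Two moments of a pivotal indicator.}
We need one computation.
Its first conclusion is Russo's formula, which we obtain along the way.

\begin{lemma}
  \label{l:moments}
  Let $g: \{0,1\}^{\Edge} \to \{0,1\}$ be increasing and $f(p) = \EE_p[g]$.
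  For every $p \in (0,1)$,
  \begin{equation}
    \label{e:moments}
    f'(p) = \sum_{e} I_e(p)
    \qquad \text{and} \qquad
    p(1-p) \sum_{e} I_e(p)\big(1 + I_e(p)\big) \geq 2 f(p)\big(1-f(p)\big).
  \end{equation}
\end{lemma}

\begin{proof}
  Put $v = p(1-p)$ and $\chi_S(\omega) = \prod_{e \in S} (\omega_e - p)$ for $S \subseteq \Edge$.
  By independence, these $2^{|\Edge|}$ functions are orthogonal under $\PP_p$, with $\EE_p[\chi_S^2] = v^{|S|}$.
  They therefore form a basis, and we may write
  \[
    g = \sum_{S} c_S \chi_S,
    \qquad \text{so that} \qquad
    \partial_e g = \sum_{S \ni e} c_S \chi_{S \setminus \{e\}}.
  \]
  Because $\partial_e g$ is an indicator, $I_e = I_e(p)$ is both its mean and its second moment:
  \[
    I_e = c_{\{e\}}
    \qquad \text{and} \qquad
    I_e = \sum_{S \ni e} c_S^2 v^{|S|-1}.
  \]
  Since $f(p+t) = \EE_{p+t}[g] = \sum_S c_S t^{|S|}$, the first identity gives $f'(p) = \sum_e I_e$.
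  Using the first identity for $I_e^2$ and the second for $I_e$, we get
  \[
    v \sum_e \big(I_e^2 + I_e\big)
    = \sum_{|S| = 1} c_S^2 v^{|S|} + \sum_{S} |S| \, c_S^2 v^{|S|}
    \geq 2 \sum_{S \neq \varnothing} c_S^2 v^{|S|}
    = 2 \Var_p(g),
  \]
  because every non-empty $S$ is counted at least twice.
  Finally, $\Var_p(g) = f(p)(1-f(p))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crossing}]
  Let $p \in (0,1)$ be any fixed point of $f$.
  Dividing the inequality in \eqref{e:moments} by $p(1-p) = f(p)(1-f(p))$ gives
  \begin{equation}
    \label{e:fixed}
    2 \leq \sum_e I_e(p)\big(1 + I_e(p)\big) \leq f'(p) \Big(1 + \max_e I_e(p)\Big).
  \end{equation}
  The terminals are not adjacent, so each edge $e$ misses one of them.
  If all edges at that terminal are closed, then there is no crossing whatever the state of $e$.
  Hence
  \begin{equation}
    \label{e:star}
    I_e(p) \leq 1 - (1-p)^{\deg(a_1) \vee \deg(b_1)}.
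  \end{equation}
  Together, \eqref{e:fixed} and \eqref{e:star} prove \eqref{e:zeta} at every fixed point in $(0,1)$.

  By \eqref{e:H}, a crossing requires at least two open edges, and its absence requires at least two closed edges.
  So $f(p) = O(p^2)$ and $1 - f(p) = O((1-p)^2)$, which shows that $0$ and $1$ are fixed and that $f'(0) = f'(1) = 0$.
  The polynomial $f(p) - p$ is thus negative just above $0$ and positive just below $1$, and it has a zero $p_\star \in (0,1)$.
  By the previous paragraph, it passes from negative to positive at each of its zeros in $(0,1)$.
  This cannot happen at two consecutive zeros, so $p_\star$ is the only one.
  This proves $a)$ and $b)$, and shows that $f(p) < p$ on $(0,p_\star)$ and $f(p) > p$ on $(p_\star,1)$.

  For $c)$, we use \eqref{e:iterate}.
  If $p < p_\star$, the sequence $f_k(p)$ is non-increasing, and its limit is a fixed point below $p_\star$, hence $0$.
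  If $p \geq p_\star$, the sequence is non-decreasing and does not tend to $0$.
\end{proof}

\begin{remark}
  The bound in terms of degrees, though not the middle term of \eqref{e:zeta}, can also be reached by a union bound.
  We record this variant, which is not needed above.
  It borrows the edge-by-edge interpolation that underlies the Efron--Stein inequality and \cite{OSSS}, here in a fixed order.

  Fix $p \in (0,1)$ and let $q = 1-p$.
  The sets of edges at $a_1$ and at $b_1$ are disjoint, so one of them, say $A$, has $\sum_{e \in A} I_e \leq f'/2$.
  List the edges as $e_1, \dots, e_n$, starting with those of $A$.
  Take independent configurations $\omega, \omega'$ of density $p$, and let $\omega^i$ agree with $\omega'$ on $e_1, \dots, e_i$ and with $\omega$ elsewhere.
  The event $D_i = [\omega^{i-1} \in C_1,\ \omega^i \notin C_1]$ has probability $pq I_{e_i}$.
  If $\omega \in C_1$ and $\omega' \notin C_1$, then some $D_i$ occurs and $\omega$ has an open edge in $A$.
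  The latter event has probability $1 - q^{|A|}$ and is independent of $D_i$ for $i > |A|$.
  Therefore
  \[
    f(1-f)
    \leq pq \Big( \sum_{e \in A} I_e + \big(1 - q^{|A|}\big) \sum_{e \notin A} I_e \Big)
    \leq pq \, f' \Big(1 - \frac{q^{\Delta}}{2}\Big),
  \]
  and at a fixed point the left-hand side equals $pq$.
\end{remark}

\section{Fixed points of Boolean functions}
\label{s:boolean}

No property of the graph was used to obtain \eqref{e:fixed}.
We can thus recover the criterion of \cite[Section~11]{ABMT} (see also \cite{BES,Mossel}), together with a bound on the derivative.

\begin{theorem}
  \label{t:boolean}
  Let $g: \{0,1\}^{\Edge} \to \{0,1\}$ be increasing, non-constant and different from every coordinate function $\omega \mapsto \omega_e$.
  Then $f(p) = \EE_p[g]$ has a fixed point $p_\circ \in (0,1)$ if and only if $f'(0) = f'(1) = 0$.
  In that case $p_\circ$ is unique and
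  \[
    f'(p_\circ) \geq \frac{2}{1 + \max_e I_e(p_\circ)} > 1.
  \]
\end{theorem}

\begin{proof}
  If $I_e(p) = 1$ for some $p \in (0,1)$, then $e$ is pivotal in every configuration and $g(\omega) = \omega_e$, which is excluded.
  So \eqref{e:fixed} gives the stated bound at every fixed point in $(0,1)$.
  As in the proof of Theorem~\ref{t:crossing}, $f(p) - p$ changes sign at such a point, there is at most one, and there is one when $f'(0) = f'(1) = 0$.

  If $f'(0) \neq 0$, then $g$ equals $1$ at some configuration with a single non-zero coordinate $e$, since otherwise $f(p) = O(p^2)$.
  By monotonicity $g(\omega) \geq \omega_e$, so $f(p) \geq p$ for all $p$.
  In the same way, $f'(1) \neq 0$ gives $g(\omega) \leq \omega_e$ for some $e$, so $f(p) \leq p$ for all $p$.
  In both cases $f(p) - p$ never changes sign, and there is no fixed point in $(0,1)$.
\end{proof}

\begin{thebibliography}{10}

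\bibitem{ABMT}
C.~Alves, R.~Baldasso, C.~G. Moreira, and A.~Teixeira.
Percolation on hierarchical lattices.
arXiv:2606.11503, 2026.

\bibitem{BES}
Z.~W. Birnbaum, J.~D. Esary, and S.~C. Saunders.
Multi-component systems and structures and their reliability.
\emph{Technometrics}, 3:55--77, 1961.

\bibitem{FKN}
E.~Friedgut, G.~Kalai, and A.~Naor.
Boolean functions whose Fourier transform is concentrated on the first two levels.
\emph{Adv. in Appl. Math.}, 29:427--437, 2002.

\bibitem{Gri}
G.~Grimmett.
\emph{Percolation}.
Springer, second edition, 1999.

\bibitem{HK}
B.~M. Hambly and T.~Kumagai.
Diffusion on the scaling limit of the critical percolation cluster in the diamond hierarchical lattice.
\emph{Comm. Math. Phys.}, 295:29--69, 2010.

\bibitem{MS}
E.~F. Moore and C.~E. Shannon.
Reliable circuits using less reliable relays.
\emph{J. Franklin Inst.}, 262:191--208 and 281--297, 1956.

\bibitem{Mossel}
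E.~Mossel.
Consensus times for monotone aggregation dynamics.
arXiv:2609.04468, 2026.

\bibitem{Neroli}
Z.~Neroli.
Iterated graph systems (II): Bernoulli percolation and critical-exponent universality classes on hierarchical lattices.
arXiv:2610.10469, 2026.

\bibitem{OD}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{OSSS}
R.~O'Donnell, M.~Saks, O.~Schramm, and R.~A. Servedio.
Every decision tree has an influential variable.
In \emph{46th IEEE Symposium on Foundations of Computer Science}, pages 31--39, 2005.

\end{thebibliography}

\end{document}
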